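\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Finite cycle Gibbs measures over permutations\\ of Poisson points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider random permutations $\sigma$ of the points of a Poisson process of density $\rho$ in $\Z^d$ or $\R^d$, with formal weight $\exp\{-\alpha\sum_x V(\sigma(x)-x)\}$. Armend\'ariz, Ferrari and Frevenza showed that, at low density and high temperature, almost every realization of the points carries exactly one Gibbs measure concentrated on finite cycle permutations.

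\noindent We give a short proof of their theorems, based on one inequality between partition functions. It treats the lattice and the continuum together, and it needs only the weaker hypothesis $\rho\int e^{-\alpha V}<1$. It also shows that the specifications converge, along the whole sequence of volumes, for every finite cycle boundary condition.
\end{abstract}

\section{Introduction}

Spatial random permutations originate in Feynman's description of the Bose gas \cite{Fey}, in which long cycles signal condensation. Given a locally finite collection $\Omega$ of points in $\R^d$, a temperature $\alpha>0$ and a potential $V$, one gives each bijection $\sigma\colon\Omega\to\Omega$ the formal weight
\[
\exp\Big\{-\alpha\sum_{x\in\Omega}V(\sigma(x)-x)\Big\},
\]
the physical case being $V(x)=\|x\|^2$. For infinite $\Omega$ this expression has to be interpreted through Gibbs measures, and one asks whether they exist, whether they are unique, and whether their cycles are finite.

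For $\Omega=\Z^d$, Gandolfo, Ruiz and Ueltschi \cite{GRU} ruled out infinite cycles at high temperature. In the same regime Armend\'ariz, Ferrari, Groisman and Leonardi \cite{AFGL} obtained existence and uniqueness of finite cycle Gibbs measures, and Betz and Taggi \cite{BT} proved exponential decay of correlations for nearest neighbour jumps. In one dimension Biskup and Richthammer \cite{BR} classified all Gibbs measures, for a class of point sets that includes the Poisson process. Betz and Ueltschi \cite{BU} found a transition to infinite cycles in the annealed model, where the points are sampled together with the permutation.

Our subject is the quenched result of Armend\'ariz, Ferrari and Frevenza \cite{AFF}: for almost every realization of a Poisson process of low density, at high temperature, there is a unique Gibbs measure concentrated on finite cycle permutations. The obstacle is that a Poisson process has arbitrarily crowded regions, so estimates that are uniform in space fail. The proof in \cite{AFF}, the only one we know of, uses the loss networks of Fern\'andez, Ferrari and Garcia \cite{FFG} to dominate the specifications by a Poisson gas of cycles. It then counts the cycles with a given projection on the lattice, excludes percolation of two superposed gases, and builds separating sets. The continuum is reached through a further coupling with a lattice model.

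We replace these steps by a direct estimate. Let $g(s,t)$ be the total weight of the self-avoiding paths from $s$ to $t$. We show that adding a point $t$ to \emph{any} finite system changes the probability that $s$ is fixed by at most $g(s,t)g(t,s)$. If this bound is summable in $t$, then ratios of partition functions have a limit that does not depend on how the system grows, and existence and uniqueness follow. The bound is used once for each added point and is never iterated, so no smallness or uniformity in $s$ is required. For Poisson points, summability is a first moment computation.

The estimate comes from superposing two perfect matchings and recolouring alternating paths, which is a classical device. The proof of Lemma~\ref{lem:switch} is Kuo's graphical condensation argument \cite[\S2]{Kuo}, run without planarity so that it gives an inequality instead of an identity. See \cite{Ful} for general superpositions, and \cite{JSV,BSVV} for inequalities of the same kind in algorithms for the permanent. Writing cycle probabilities as ratios of partition functions is also standard \cite{GRU,BT}, and the open path partition functions that we use define the two-point function studied in \cite{Tag,KTW}. Our contribution is the observation that these tools control the thermodynamic limit on an arbitrary point set.

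The results are stated in \S\ref{sec:setting}, and the estimate is proved in \S\ref{sec:comparison}. We deduce existence in \S\ref{sec:existence} and uniqueness in \S\ref{sec:uniqueness} for a fixed set of points. Randomness of the points enters only in \S\ref{sec:poisson}.

\section{Setting and results}\label{sec:setting}

Let $\Omega$ be a countable set of points, each with a position $X(s)$ in $\Z^d$ or in $\R^d$, such that bounded regions hold finitely many points. In the \emph{discrete setting}, $\{\theta(x)\}_{x\in\Z^d}$ are independent Poisson variables of mean $\rho$, and
\[
\Omega=\{(x,i)\colon x\in\Z^d,\ 1\le i\le\theta(x)\},\qquad X(x,i)=x.
\]
In the \emph{continuous setting}, $\Omega$ is a Poisson process of density $\rho$ in $\R^d$ and $X(s)=s$. A \emph{volume} $\La$ is a finite subset of $\Z^d$ or a compact subset of $\R^d$, respectively. We also write $\La$ for the finite set of points located in it.

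Let $S$ be the space of bijections of $\Omega$, with the topology of pointwise convergence and its Borel $\sigma$-algebra. Let $S^F\subset S$ be the set of permutations all of whose cycles are finite. Fixed points count as cycles of length one.

The potential is a measurable function $V\colon\R^d\to[0,\infty)$, not necessarily even. We use the normalization $V(0)=0$, which is implicit in \cite{AFF}, where fixed points have weight one. The weight of a jump is
\[
q(s,t)=e^{-\alpha V(X(t)-X(s))},\qquad\text{so that } q(s,s)=1 .
\]
As in \cite{AFF}, the \emph{specification} $G^\xi_\La$ in the volume $\La$ with boundary condition $\xi\in S$ is the probability proportional to $\prod_{s\in\La}q(s,\sigma(s))$ on the finite set
\[
S^\xi_\La=\{\sigma\in S\colon \sigma^n(s)=\xi^n(s)\text{ for all }s\notin\La,\ n\in\Z\}.
\]
A probability $\mu$ on $S$ is a \emph{Gibbs measure} if $\mu=\int G^\xi_\La\,\dd\mu(\xi)$ for every volume $\La$.

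\paragraph{The quadratic potential on the lattice.}

\begin{theorem}\label{thm:quadratic}
In the discrete setting, let $V(x)=\|x\|^2$ and suppose that $\rho\,(1+\sqrt{\pi/\alpha}\,)^d<1$. Then the following hold for almost every $\Omega$.
\begin{enumerate}
\item[(a)] There is exactly one Gibbs measure $\mu$ with $\mu(S^F)=1$.
\item[(b)] For every $\xi\in S^F$, in particular for $\xi=\id$, and every sequence of volumes $\La_n$ increasing to the whole space, $G^\xi_{\La_n}$ converges weakly to $\mu$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite{AFF} are expressed through $C_\rho=\rho e^{1/2-\rho}/(1-2\rho)$ and a constant $r_0\approx0.355$. Since $C_\rho>\rho$ for $\rho\in(0,1/2)$ and $r_0<1/2$, for every $u\ge0$ we have
\begin{equation}\label{eq:compare}
\rho<1/2\ \text{ and }\ C_\rho\,u<r_0\quad\Longrightarrow\quad\rho\,(1+u)<1 .
\end{equation}
Theorem 2.1 of \cite{AFF} assumes $\rho<1/2$ and $\alpha>\alpha_*:=\pi\big[(1+r_0/C_\rho)^{1/d}-1\big]^{-2}$. This is the left side of \eqref{eq:compare} with $u=(1+\sqrt{\pi/\alpha}\,)^d-1$, so that theorem is contained in Theorem~\ref{thm:quadratic}.

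\paragraph{General potentials on the lattice.}

\begin{theorem}\label{thm:general}
In the discrete setting, if $\rho\sum_{x\in\Z^d}e^{-\alpha V(x)}<1$, then (a) and (b) hold for almost every $\Omega$.
\end{theorem}

This contains Theorem 2.2 of \cite{AFF}, by \eqref{eq:compare} with $u=\sum_{x\ne0}e^{-\alpha V(x)}$. The additional non-percolation assumption made there, that $\rho$ is ``good'' for $V$, is not needed.

\paragraph{The continuum.}

\begin{theorem}\label{thm:continuum}
In the continuous setting, if $\rho\int_{\R^d}e^{-\alpha V(x)}\dd x<1$, then (a) and (b) hold for almost every $\Omega$. For $V(x)=\|x\|^2$ the condition reads $\rho\,(\pi/\alpha)^{d/2}<1$.
\end{theorem}

Theorem 2.3 of \cite{AFF} concerns the quadratic potential, under the lattice hypotheses for $W(x)=\max\{\|x\|^2-2\sqrt d\,\|x\|,0\}$. By \eqref{eq:compare} these give $\rho\sum_{x\in\Z^d}e^{-\alpha W(x)}<1$. As $\|z\|^2\ge W(x)$ for $z\in x+[0,1)^d$, the sum is at least $\int e^{-\alpha\|z\|^2}\dd z$, and Theorem~\ref{thm:continuum} applies.

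\paragraph{A fixed set of points.}
All three theorems follow from one deterministic criterion. A \emph{path} from $s$ to $t\neq s$ is a sequence $s=s_0,s_1,\dots,s_n=t$ of distinct points of $\Omega$, and its weight is $\prod_{i=1}^n q(s_{i-1},s_i)$. Let $g(s,t)$ be the sum of the weights of all paths from $s$ to $t$.

\begin{theorem}\label{thm:criterion}
Statements (a) and (b) hold for every set of points $\Omega$ such that
\begin{equation}\label{eq:bubble}
\sum_{t\ne s}g(s,t)\,g(t,s)<\infty\qquad\text{for each }s\in\Omega .
\end{equation}
\end{theorem}

This is an analogue of the bubble condition for self-avoiding walks. We assume \eqref{eq:bubble} throughout \S\S\ref{sec:comparison}--\ref{sec:uniqueness}.

\section{Comparison of partition functions}\label{sec:comparison}

In this section we bound the effect of adding one point to a finite system. For finite $R,C\subset\Omega$ of equal size, set
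\[
Z(R,C)=\sum_{f\colon R\to C\text{ bijective}}\ \prod_{r\in R}q(r,f(r)),\qquad Z(A)=Z(A,A),\qquad Z(\emptyset)=1 .
\]
Extending a permutation by fixed points shows that $1\le Z(A)\le Z(A')$ when $A\subset A'$. We abbreviate $B\cup\{s\}$ to $B+s$.

\begin{lemma}\label{lem:switch}
Let $B\subset\Omega$ be finite and let $s,t$ be distinct points outside $B$. Then
\[
\big|Z(B+s+t)Z(B)-Z(B+s)Z(B+t)\big|\le Z(B+s,B+t)\,Z(B+t,B+s)\le g(s,t)\,g(t,s)\,Z(B)^2 .
\]
\end{lemma}

\begin{proof}
Take two copies $u^-,u^+$ of each point $u\in B+s+t$, give the edge $u^-v^+$ the weight $q(u,v)$, and draw a bijection $f$ as the matching with edges $r^-f(r)^+$. Each product in the table below is a sum over pairs of matchings. Colour the first matching red and the second blue. Their superposition is a bipartite multigraph $M$ in which the four \emph{terminals} $s^\pm,t^\pm$ have degree one and all other vertices have degree two. So $M$ consists of double edges, some number $c(M)$ of even circuits of length at least four, and two \emph{strands} joining the terminals in pairs.

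The pairs of matchings that produce a given $M$ are its alternating colourings in which the edges at the terminals have the colours shown in the table. A double edge can be coloured in one way and a circuit in two. A strand between terminals of opposite signs has odd length, so it has one colouring if their colours agree and none otherwise. A strand between terminals of the same sign has even length, so it has one colouring if their colours differ and none otherwise. Hence $M$ arises from $2^{c(M)}$ pairs if $s^-$ is joined to one of the terminals in the last column, and from no pair otherwise.
\[
\begin{array}{l|cccc|c}
 & s^- & s^+ & t^- & t^+ & s^-\text{ joined to}\\ \hline
Z(B+s+t)\,Z(B) & \text{red}&\text{red}&\text{red}&\text{red}& s^+\text{ or }t^+\\
Z(B+s)\,Z(B+t) & \text{red}&\text{red}&\text{blue}&\text{blue}& s^+\text{ or }t^-\\
Z(B+s,B+t)\,Z(B+t,B+s) & \text{red}&\text{blue}&\text{blue}&\text{red}& t^+\text{ or }t^-
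\end{array}
\]
Let $T(v)$ be the sum, over all $M$ in which $s^-$ is joined to $v$, of $2^{c(M)}$ times the product of the edge weights of $M$. The three products are then
\[
T(s^+)+T(t^+),\qquad T(s^+)+T(t^-),\qquad T(t^+)+T(t^-),
\]
and the first inequality says that $|T(t^+)-T(t^-)|\le T(t^+)+T(t^-)$.

For the second, iterate a bijection $f\colon B+s\to B+t$ starting from $s$. This traces a path from $s$ to $t$, and $f$ permutes the points of $B$ off that path. Since $Z$ is increasing, we get $Z(B+s,B+t)\le g(s,t)Z(B)$. The same holds with $s$ and $t$ exchanged.
\end{proof}

For finite sets $D\subset A$, let
\[
p_A(D)=\frac{Z(A\setminus D)}{Z(A)}\in(0,1].
\]
This is the probability that all points of $D$ are fixed in the system formed by the points of $A$.

\begin{lemma}\label{lem:ratio}
For each finite $D\subset\Omega$ there is a number $p(D)$ such that $p_{A_n}(D)\to p(D)$ for every sequence of finite sets $A_n\uparrow\Omega$.
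\end{lemma}

\begin{proof}
Let $s\in A$, $t\notin A$ and $B=A\setminus\{s\}$. By Lemma~\ref{lem:switch} and the monotonicity of $Z$,
\[
\big|p_{A+t}(\{s\})-p_A(\{s\})\big|=\frac{|Z(B+s)Z(B+t)-Z(B+s+t)Z(B)|}{Z(B+s+t)\,Z(B+s)}\le g(s,t)\,g(t,s).
\]
If $D=\{s_1,\dots,s_k\}$, then $p_A(D)=\prod_{i=1}^k p_{A\setminus\{s_1,\dots,s_{i-1}\}}(\{s_i\})$, with all factors in $[0,1]$. So adding $t$ to $A$ changes $p_A(D)$ by at most $\sum_{s\in D}g(s,t)g(t,s)$. Adding points one at a time, we find
\[
|p_{A'}(D)-p_A(D)|\le\sum_{s\in D}\sum_{t\notin A}g(s,t)\,g(t,s)\qquad\text{for all finite }A'\supset A\supset D .
\]
By \eqref{eq:bubble} the right side tends to zero as $A\uparrow\Omega$. Thus $p_{A_n}(D)$ is a Cauchy sequence. Two sequences $A_n,A_n'\uparrow\Omega$ give the same limit, as one sees by comparing both with $A_n\cup A_n'$.
\end{proof}

\section{Existence of Gibbs measures}\label{sec:existence}

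For finite $A\subset\Omega$, let $G_A$ be the probability with weights $\prod_{s\in A}q(s,\sigma(s))/Z(A)$ on the permutations that fix every point outside $A$. Let $A(\xi,\La)$ be the set of points whose $\xi$-cycle lies entirely in $\La$. The set $S^\xi_\La$ consists of the permutations that agree with $\xi$ outside $A(\xi,\La)$. Therefore
\begin{equation}\label{eq:spec}
G^\xi_\La\ \text{ keeps $\xi$ outside $A(\xi,\La)$ and samples from $G_{A(\xi,\La)}$ inside it.}
\end{equation}

A \emph{cylinder} is an event $E=\{\sigma\in S^F\colon\gamma_1,\dots,\gamma_k\text{ are cycles of }\sigma\}$, where the $\gamma_i$ are disjoint finite cycles. Cylinders are open and closed in $S^F$, they form a countable base of its topology, and a non-empty intersection of two cylinders is a cylinder. Hence probabilities on $S^F$ are determined by their values on cylinders, and weak convergence to a probability on $S^F$ is equivalent to convergence on cylinders \cite[Theorem~2.2]{Bil}. Write $D_E$ for the set of points of $\gamma_1,\dots,\gamma_k$, and $w(\gamma)=\prod_{u\in\gamma}q(u,\gamma(u))$. Then
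\begin{equation}\label{eq:cyl}
G_A(E)=w(\gamma_1)\cdots w(\gamma_k)\,p_A(D_E)\qquad\text{whenever }D_E\subset A .
\end{equation}

\begin{lemma}\label{lem:limit}
There is a probability $\mu$ on $S^F$ such that $G_{A_n}\to\mu$ weakly for every sequence of finite sets $A_n\uparrow\Omega$.
\end{lemma}

\begin{proof}
Let $\Gamma_s$ be the countable discrete set of finite cycles through $s$. Recording the cycle $\gamma_s$ of each point $s$ identifies $S^F$ homeomorphically with a closed subset of $\prod_s\Gamma_s$, namely the set where $\gamma_t=\gamma_s$ for all $s$ and all $t\in\gamma_s$. By \eqref{eq:cyl} we have $G_A(\gamma_s=\gamma)\le w(\gamma)$ for all $A$. Sorting the cycles by the point $t$ that precedes $s$, and using $q(t,s)\le g(t,s)$ and \eqref{eq:bubble}, we get
\[
\sum_{\gamma\in\Gamma_s}w(\gamma)=1+\sum_{t\ne s}g(s,t)\,q(t,s)<\infty .
\]
So each coordinate is tight, uniformly in $A$, and the family $\{G_A\}$ is tight in $S^F$. Let $\mu$ be a weak limit along some sequence of sets increasing to $\Omega$. By \eqref{eq:cyl} and Lemma~\ref{lem:ratio}, $G_{A_n}(E)$ has the same limit along all such sequences, for each cylinder $E$. This limit must be $\mu(E)$.
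\end{proof}

\begin{lemma}\label{lem:gibbs}
The measure $\mu$ is a Gibbs measure.
\end{lemma}

\begin{proof}
Fix a volume $\La$, a cylinder $E$ and a finite set $A\supset\La$. The sets $S^\xi_\La$ partition $S$, and $G_A$ conditioned on one of them (of positive mass) is the corresponding $G^\xi_\La$. Hence $G_A(E)=\int G^\xi_\La(E)\,\dd G_A(\xi)$. By \eqref{eq:spec}, the integrand depends only on the cycles of $\xi$ through the finite set $\La\cup D_E$, so it is bounded and continuous on $S^F$. Letting $A\uparrow\Omega$ gives $\mu(E)=\int G^\xi_\La(E)\,\dd\mu(\xi)$. Thus the probabilities $\mu$ and $\int G^\xi_\La\,\dd\mu(\xi)$ on $S^F$ agree on cylinders, and they are equal.
\end{proof}

\section{Uniqueness of Gibbs measures}\label{sec:uniqueness}

By \eqref{eq:spec}, a boundary condition only removes some points from the system, and Lemma~\ref{lem:limit} allows the system to grow in any way. This is all that uniqueness requires.

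\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\xi\in S^F$, and let the volumes $\La_n$ increase to the whole space. Each cycle of $\xi$ is finite, so it eventually lies in $\La_n$. That is, $A_n:=A(\xi,\La_n)\uparrow\Omega$. For a cylinder $E$ and $n$ so large that $D_E\subset A_n$, \eqref{eq:spec} and Lemma~\ref{lem:limit} give
\[
G^\xi_{\La_n}(E)=G_{A_n}(E)\longrightarrow\mu(E).
\]
This proves (b). If $\mu'$ is any Gibbs measure with $\mu'(S^F)=1$, bounded convergence yields
\[
\mu'(E)=\int_{S^F}G^\xi_{\La_n}(E)\,\dd\mu'(\xi)\longrightarrow\mu(E),
\]
so $\mu'=\mu$. Together with Lemma~\ref{lem:gibbs}, this proves (a).
\end{proof}

\section{Poisson points on the lattice and on the continuum}\label{sec:poisson}

It remains to check \eqref{eq:bubble}. Let $\dd x$ denote counting measure on $\Z^d$ or Lebesgue measure on $\R^d$, according to the setting. For measurable $F\ge0$, the factorial moment formula for the Poisson process \cite[Chapter~4]{LP} states that
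\begin{equation}\label{eq:mecke}
\E\sum_{s_0,\dots,s_n\in\Omega\text{ distinct}}F\big(X(s_0),\dots,X(s_n)\big)=\rho^{n+1}\int F(x_0,\dots,x_n)\,\dd x_0\cdots\dd x_n .
\end{equation}
On $\Z^d$ this is just independence together with $\E[\theta(\theta-1)\cdots(\theta-k+1)]=\rho^k$.

\begin{proof}[Proof of Theorems~\ref{thm:quadratic}, \ref{thm:general} and~\ref{thm:continuum}]
Put $\kappa=\rho\int e^{-\alpha V(x)}\dd x$. Then $\kappa<1$ in all three cases; for Theorem~\ref{thm:quadratic}, use $\sum_{k\in\Z}e^{-\alpha k^2}\le1+\sqrt{\pi/\alpha}$. The points of a path are distinct, so \eqref{eq:mecke} applies to the paths with $n$ steps. For every volume $\La$, of measure $|\La|$, it gives
\[
\E\sum_{s\in\La}\sum_{t\ne s}g(s,t)=\E\sum_{s\in\La}\sum_{t\ne s}g(t,s)=\rho\,|\La|\sum_{n\ge1}\kappa^n<\infty .
\]
Countably many volumes cover the space. Hence, almost surely, $\sum_{t\ne s}g(s,t)$ and $\sum_{t\ne s}g(t,s)$ are finite for all $s\in\Omega$. Their product bounds the sum in \eqref{eq:bubble}, and Theorem~\ref{thm:criterion} applies.
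\end{proof}

\begin{remark}
It is noted in \cite{AFF} that the lattice result extends to i.i.d.\ multiplicities with $K:=\E[\theta!\,2^\theta]<\infty$. The criterion covers this case too. A sequence of sites $x_0,\dots,x_n$ with $j$ changes of site visits at most $j+1$ sites. Since $K\ge1$ and $\theta(\theta-1)\cdots(\theta-k+1)\le2^{-k}\,\theta!\,2^\theta$, the mean number of paths with these positions is at most $K^{j+1}2^{-n-1}$. With $\varphi=\sum_{x\ne0}e^{-\alpha V(x)}$, the mean total weight of the $n$-step paths starting (or ending) at a given site is therefore at most $K2^{-n-1}(1+K\varphi)^n$. So (a) and (b) hold almost surely if $K\varphi<1$, which for the quadratic potential is true for all large $\alpha$.
\end{remark}

\end{document}
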